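\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{{\rm e}}
\renewcommand{\i}{{\rm i}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vE}{\mathcal E}
\newcommand{\inp}[1]{\langle #1\rangle}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remarks}[thm]{Remarks}
\numberwithin{equation}{section}

\title{Absence of embedded eigenvalues for waves in crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

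\begin{abstract}
We prove Kato's theorem for crystal optics: the Maxwell operator has no nonzero eigenvalues if its coefficients tend to those of any birefringent crystal and have gradients $o(|x|^{-1})$. We prove a corresponding result for an open set of anisotropic elastic crystals. In both cases $O(|x|^{-1})$ is not enough.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and previous results}

Consider the time-harmonic equations of optics and elasticity on $\R^3$,
\begin{gather}
\curl E=\i\lambda\mu H,\qquad \curl H=-\i\lambda\epsilon E,\label{max}\\
-\operatorname{div}(C\nabla u)=\lambda^2\rho u,\label{ela}
\end{gather}
with $\lambda\in\R\setminus\{0\}$. Here $\epsilon(x)$ and $\mu(x)$ are real symmetric positive definite matrices and $\rho(x)>0$. The stiffness $C(x)$ is a symmetric operator on real $3\times3$ matrices which vanishes on the antisymmetric ones and is positive definite on the symmetric ones. We call a coefficient $k$ \emph{admissible} if it is Lipschitz and
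\begin{equation}\label{adm}
k(x)\to k_\infty,\qquad \nabla k(x)=o(|x|^{-1})\qquad\text{as }|x|\to\infty,
\end{equation}
where $k_\infty$ has the same positivity property. A nonzero $L^2$-solution is an eigenfunction with an eigenvalue embedded in the continuous spectrum. We ask whether there are any.

For $-\Delta+V$, positive eigenvalues were excluded by Rellich \cite{Re} for $V$ of compact support and by Kato \cite{Ka} for $V=o(|x|^{-1})$. Rellich's theorem has been extended to anisotropic systems, see for example \cite{SW}. Whether Kato's theorem extends to symmetric systems is a question raised in \cite{Ok}. For Maxwell's equations there are positive answers when the medium is \emph{isotropic at infinity}, see \cite{Ei,Ok,CM} and the account in \cite{Pa}. Each component of the field then solves a perturbed Helmholtz equation. For a crystal this reduction is lost: the sphere is replaced by a singular quartic or sextic surface. Spectral and scattering theory for perturbed crystals was developed in \cite{Ta,We}, leaving open the possibility of embedded eigenvalues. Apart from the virial argument, which needs a global monotonicity condition, we know of no result excluding them when the perturbation is not compactly supported.

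Our first theorem settles the question for all uniaxial and biaxial crystals.

\begin{thm}\label{thm:max}
Suppose $\epsilon$ and $\mu$ are admissible and $\epsilon_\infty$ is not a multiple of $\mu_\infty$. If $E,H\in L^2$ solve \eqref{max}, then $E=H=0$.
\end{thm}

A stiffness tensor $C_*$ of cubic symmetry is given by three constants $c_{11},c_{12},c_{44}$. We assume
\begin{equation}\label{cubic}
c_{11}>c_{44},\qquad c_{12}>-c_{44},\qquad \frac{2c_{44}}{c_{11}-c_{12}}\in(0,1)\cup(1,4).
\end{equation}
The value $1$ of the last quotient corresponds to an isotropic solid. Silicon, iron, copper and rock salt all satisfy \eqref{cubic}.

\begin{thm}\label{thm:ela}
For each such $C_*$ there is $\delta_0>0$ with the following property. Suppose $C$ and $\rho$ are admissible and $u\in H^1$ solves \eqref{ela}.
\begin{enumerate}[1)]
\item If $|C_\infty-C_*|\le\delta_0$, then $u$ has compact support.
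\item If $|C(x)-C_*|+|x||\nabla C(x)|\le\delta_0$ almost everywhere, then $u=0$.
\end{enumerate}
\end{thm}

\begin{remarks}
\begin{enumerate}[1)]
\item No rate of convergence is required in \eqref{adm}. Theorem \ref{thm:max} and part 1) of Theorem \ref{thm:ela} fail for perturbations which are $O(|x|^{-1})$ together with their gradients, see Section \ref{sec:ex}.
\item In Theorem \ref{thm:ela} the tensor $C_\infty$ need not have any crystal symmetry, and there is no smallness condition on $\rho$. We do not treat all elastic crystals. The smallness in 2) serves only to eliminate compactly supported solutions.
\end{enumerate}
\end{remarks}

For a solution $\phi$ we study
\begin{equation}\label{E}
\vE=\{\eta\in\R^3\,|\,\e^{\eta\cdot x}\phi\in L^2\},\qquad
\sigma_g=\sup\{\sigma\ge0\,|\,\e^{\sigma|x|}\phi\in L^2\}.
\end{equation}
The set $\vE$ is convex, and $\sigma_g$ is the radius of the largest open ball about $0$ inside it. For scalar operators $Q(p)+V$, Herbst and Skibsted \cite[Theorem 3.4]{HS} showed that the points of $\partial\vE$ satisfy certain algebraic equations. Proposition \ref{prop:bd} is a version of their theorem for systems with variable leading coefficients. It uses their weights, a linear function plus a small multiple of $|x|$, with a regularization going back to \cite{FH}.

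We show that for our crystals no convex set can have such a boundary. In optics this follows from the classical duality between rays and wave normals \cite[Chapter XV]{BW}. In elasticity we need an additional curvature condition, Proposition \ref{prop:curv}. A separate difficulty is to prove $\sigma_g>0$ despite the real singular points of the dispersion surface.

Section \ref{sec:carl} contains a Carleman estimate covering both equations, and Section \ref{sec:E} applies it to $\vE$. The two theorems are proved in Sections \ref{sec:max} and \ref{sec:ela}.

We write $p=-\i\nabla$. The product $z\cdot\zeta$ is bilinear, while $\inp{\cdot,\cdot}$ is Hermitian. For $\theta\in S^2$ we let $P_\theta\zeta=\zeta-(\theta\cdot\zeta)\theta$. The letter $K$ denotes varying constants.

\section{Weighted estimates, general systems}\label{sec:carl}

Let $k$ range over an open set of material parameters. Let $L(k;z,\lambda)$ be a matrix with $n$ columns, linear in $(z,\lambda)\in\C^3\times\R$, with real coefficients depending smoothly on $k$. We impose three conditions.
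\begin{enumerate}[(i)]
\item $BL=QI$ for a matrix $B$ and a scalar $Q$ which are homogeneous polynomials in $(z,\lambda)$ with real coefficients smooth in $k$. Moreover $Q(k;\xi,0)\ne0$ for $\xi\in\R^3\setminus\{0\}$.
\item The first $n$ rows of $L$ form a symmetric matrix $M$. For $\xi\in\R^3$ the form $M(k;\xi,0)$ is positive definite on $\ker L(k;\xi,1)$.
\item If $\xi\in\R^3$ is a nonsingular zero of $Q(k;\cdot,1)$, then $\ker L(k;\xi,1)$ is spanned by one vector $v$, and $\inp{v,M(k;\zeta,0)v}=c\,\zeta\cdot\nabla Q$ for all $\zeta\in\R^3$, with $c\neq0$.
\end{enumerate}
Here and below $\nabla Q$ is the gradient in $z$, and a zero is \emph{singular} if $\nabla Q=0$ there. By (i) the system is (overdetermined) elliptic, and the zeros of $Q$ with bounded imaginary part form a bounded set.

We consider an admissible $k(x)$ and a function $\phi\in H^1(\R^3;\C^n)$ such that
\begin{equation}\label{sol}
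|L(k(x);p,1)\phi(x)|\le \kappa(x)|\phi(x)|,\qquad \kappa\in L^\infty,\quad\kappa(x)=o(|x|^{-1}).
\end{equation}
Coefficients are placed to the left of derivatives.

For optics we take $k=(\epsilon,\mu)$, $Q=\lambda^{-2}\det M$ and
\[
L(E,H)=(-z\times H-\lambda\epsilon E,\ z\times E-\lambda\mu H,\ z\cdot\epsilon E,\ z\cdot\mu H).
\]
To check (i), put $DE=\lambda^2\epsilon E+z\times\mu^{-1}(z\times E)$. This is a polynomial combination of the rows of $L$, and $\det M=\det\mu\det D$. We have
\[
\det\mu\operatorname{adj}D=(z\cdot\mu z)zz^T+\lambda^2D_1
\]
with $D_1$ polynomial, and $z\cdot DE=\lambda^2z\cdot\epsilon E$. Hence $QE=(z\cdot\mu z)(z\cdot\epsilon E)z+D_1DE$. The same argument applies to $H$, and $Q(k;z,0)=(z\cdot\epsilon z)(z\cdot\mu z)$. The form in (ii) equals $\inp{E,\epsilon E}+\inp{H,\mu H}$.

For elasticity we take $k=(C,\rho)$ and introduce the matrix $G$ with rows $G_j=\lambda^{-1}p_ju$. With $z\cdot G=\sum z_jG_j$ let
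\begin{align*}
L(u,G)=\big(&z\cdot CG-\lambda\rho u,\ C(z\otimes u-\lambda G),\\
&z\otimes u-\lambda G,\ (z_jG-z\otimes G_j)_{j=1,2,3}\big).
\end{align*}
Put $\Gamma(z)u=z\cdot C(z\otimes u)$, $D=\Gamma(z)-\lambda^2\rho$ and $Q=\det D$. Both $Du$ and $DG_j$ are polynomial combinations of the rows of $L$, which gives (i). On $\ker L(k;\xi,1)$ we have $G=\xi\otimes u$ and $Du=0$, and the form $M(k;\zeta,0)$ equals
\begin{equation}\label{flux}
\inp{u,(\zeta\cdot\nabla\Gamma)(\xi)u}.
\end{equation}
For $\zeta=\xi$ this is $2\rho|u|^2$, which gives (ii).

In both cases (iii) follows from the formula for the derivative of a determinant, since the adjugate of a symmetric matrix with kernel $\C v$ is a nonzero multiple of $vv^T$. A dilation, and possibly a change of sign of $H$, reduces \eqref{max} and \eqref{ela} to $\lambda=1$. Then $\phi=(E,H)$ and $\phi=(u,G)$ satisfy \eqref{sol} with $\kappa=K|\nabla k|$. They belong to $H^1$ by ellipticity and Friedrichs' lemma.

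We now fix $k_*$ and a compact subset $\Omega$ of $\mathcal A=\{1/3<|x|<3\}$. For $\tau\in[0,\infty)$ let $(\sigma_*,\lambda_*)=(\tau,1)$, and for $\tau=\infty$ let $(\sigma_*,\lambda_*)=(1,0)$. A real function $\psi$ is called \emph{$\tau$-convex} if there is no $(x,\xi)\in\Omega\times\R^3$ for which $z=\xi+\i\sigma_*\nabla\psi(x)$ satisfies all of
\begin{subequations}
\begin{gather}
Q(k_*;z,\lambda_*)=0,\label{a}\\
\inp{\nabla Q,\psi''(x)\nabla Q}\le0\quad\text{at }(k_*;z,\lambda_*),\label{b}\\
M(k_*;\nabla\psi(x),0)\text{ is not definite on }\ker L(k_*;z,\lambda_*).\label{c}
\end{gather}
\end{subequations}
Definite means positive definite or negative definite. This is a variant of H\"ormander's pseudoconvexity condition \cite[Chapter 28]{Ho}.

\begin{proposition}\label{prop:carl}
Let $\Psi$ be a set of $\tau$-convex functions which is compact in $C^3$ of a neighbourhood of $\Omega$. There exist $N$, $\delta_1>0$ and a neighbourhood $I$ of $\tau$ in $[0,\infty]$ such that
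\begin{equation}\label{carl}
\sqrt s\,\|\e^{s\psi(x/r)}v\|\le Nr\|\e^{s\psi(x/r)}L(k(x);p,1)v\|
\end{equation}
whenever $v\in H^1$ is supported in $r\Omega$ and
\begin{equation}\label{range}
\psi\in\Psi,\quad s\ge N,\quad s/r\in I,\quad\|k(r\,\cdot)-k_*\|_{W^{1,\infty}(\mathcal A)}\le\delta_1.
\end{equation}
\end{proposition}

\begin{proof}
{\bf Step I} (Rescaling.) If the assertion fails, we have counterexamples with $N\to\infty$, $\delta_1\to0$ and $s/r\to\tau$. Put $(h,\sigma,\lambda)=(1/r,s/r,1)$ if $\tau<\infty$, and $(h,\sigma,\lambda)=(1/s,1,r/s)$ if $\tau=\infty$. Then $h\to0$, $h/\sigma\to0$ and $(\sigma,\lambda)\to(\sigma_*,\lambda_*)$. Rescaling gives $v_h$ supported in $\Omega$ with
\[
\|v_h\|=1,\qquad\|\mathcal Lv_h\|=o(\sqrt{\sigma h}),\qquad\mathcal L=L(k_h(x);hp+\i\sigma\nabla\psi_h,\lambda).
\]
Here $k_h\to k_*$ in $W^{1,\infty}$ and, along a subsequence, $\psi_h\to\psi\in\Psi$ in $C^3$. After cutting off $k_h-k_*$ and $\psi_h$ away from $\Omega$, this convergence holds on $\R^3$.

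By ellipticity $\|hpv_h\|$ is bounded. A subsequence therefore has a matrix-valued semiclassical measure $\mathsf m\,d\nu$, where $\nu$ is a probability measure on $\Omega\times\R^3$, $\mathsf m\ge0$ and $\tr\mathsf m=1$, see \cite{GMMP}. Since $\mathcal Lv_h\to0$, the range of $\mathsf m$ lies in $\ker L(k_*;z,\lambda_*)$ almost everywhere. Thus \eqref{a} holds $\nu$-almost everywhere. We show the same for \eqref{b} and \eqref{c}, which contradicts $\tau$-convexity.

For $m\in C_c^\infty$, Schur's test gives
\begin{equation}\label{comm}
\begin{gathered}
\|[m(hp),g]\|\le Kh\|\nabla g\|_\infty,\\
\|\i[m(hp),g]-h\nabla g\cdot(\nabla m)(hp)\|\le Kh^2\|g''\|_\infty.
\end{gathered}
\end{equation}
Take real $a_1,a_2\in C_c^\infty$ and put $w=a_1(x)a_2(hp)v_h$ and $a=a_1(x)a_2(\xi)$. Since $h=o(\sqrt{\sigma h})$, we still have $\|\mathcal Lw\|=o(\sqrt{\sigma h})$.

{\bf Step II} (The energy flux.) Pair the first $n$ components of $\mathcal Lw$ with $w$ and take the imaginary part. As $M$ is symmetric,
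\[
\sigma\inp{w,M(k_h;\nabla\psi_h,0)w}=O(h)+o(\sqrt{\sigma h})=o(\sigma).
\]
Hence $\int a^2\tr(M(k_*;\nabla\psi,0)\mathsf m)\,d\nu=0$ for all $a$. The trace vanishes almost everywhere, and this implies \eqref{c}.

{\bf Step III} (The commutator.) Let $\tilde a\in C_c^\infty$ be real and equal to $1$ near $\supp a_2$, and write
\[
\tilde a(\xi)Q(k_h(x);\xi+\i\sigma\nabla\psi_h(x),\lambda)=X+\i\sigma Y
\]
with $X,Y$ real. Since $Q$ has real coefficients, $X$ and $Y$ are finite sums of products $c(k_h(x))b_h(x)m(\xi)$ with $c$ smooth, $b_h$ convergent in $C^2$ and $m\in C_c^\infty$. This is so even if $\sigma\to0$. Let $\hat X,\hat Y$ be the self-adjoint parts of the operators obtained by substituting $hp$ for $\xi$.

Apply the corresponding quantization of $\tilde aB$ to $\mathcal Lw$. By (i) and \eqref{comm} we get $\|(\hat X+\i\sigma\hat Y)w\|=o(\sqrt{\sigma h})$. Consequently
\[
\sigma\inp{w,\i[\hat X,\hat Y]w}\le\|(\hat X+\i\sigma\hat Y)w\|^2=o(\sigma h).
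\]
Expand the commutator using \eqref{comm}. Commutators with $c(k_h)$ are $o(h)$. The remaining terms give $h$ times the Poisson bracket $\{X,Y\}$ computed with $k$ held fixed, up to $O(h^2)$. On $\supp a$ this bracket is $\inp{\nabla Q,\psi_h''\nabla Q}$. Dividing by $\sigma h$ we obtain $\int a^2\inp{\nabla Q,\psi''\nabla Q}\,d\nu\le0$ for all $a$, which proves \eqref{b}.
\end{proof}

In our applications $\Omega=\{1/2\le|x|\le2\}\cap\supp\chi$, where $0\le\chi\le1$ is smooth on $\R^3\setminus\{0\}$ and homogeneous of degree zero.

\begin{corollary}\label{cor}
Let $\phi$ satisfy \eqref{sol}. Suppose that for each $r=2^jR$, $j\geq0$, we have $f(rx)=s\psi(x)+\mathrm{const}$ on $\Omega$, where $s\ge s_0$ and \eqref{range} holds. Then
\begin{equation}\label{sum}
s_0\|\chi\e^f\phi\|^2_{\{|x|>R\}}\le K\|\e^f\phi\|^2_{\{|x|>R/2\}\cap\supp\chi}
\end{equation}
with $K$ independent of $f$, $R$ and $s_0$.
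\end{corollary}

\begin{proof}
Let $\vartheta\in C_c^\infty(\{1/2<|x|<2\})$ equal $1$ for $2/3\le|x|\le4/3$. The function $v=\vartheta(x/r)\chi\phi$ satisfies $r|Lv|\le K|\phi|$. Square \eqref{carl} and sum over $j$.
\end{proof}

\section{The set $\vE$, general systems}\label{sec:E}

Throughout this section $\phi$ satisfies \eqref{sol}. We abbreviate $Q(z)=Q(k_\infty;z,1)$ and $Q_0(z)=Q(k_\infty;z,0)$. The first two results give exponential decay.

\begin{lemma}\label{lem:poly}
$|x|^s\phi\in L^2$ for all $s\geq0$.
\end{lemma}

\begin{proof}
Let $m=m(R)=\|\phi\|_{\{|x|>R\}}$. It suffices to find $\Lambda$ such that $m(\Lambda R)=o(m)$ as $R\to\infty$. Write $L$ and $M$ for the operators with coefficients $k(x)$ and $\lambda=1$, and put $L_\infty(\xi)=L(k_\infty;\xi,1)$. Let $\phi_R=\vartheta_1(x/R)\phi$, where $\vartheta_1$ is smooth, $0$ for $|x|\le1$ and $1$ for $|x|\ge2$. By \eqref{sol} and ellipticity
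\begin{equation}\label{phiR}
\|L\phi_R\|\le Km/R,\qquad\|\phi_R\|_{H^1}\le Km,\qquad\|L_\infty(p)\phi_R\|=o(m).
\end{equation}
In particular the part of $\phi_R$ with frequencies outside a fixed large ball is $o(m)$.

By (ii), each $\xi_0\in\R^3$ has a neighbourhood on which
\begin{equation}\label{pos}
M(k_\infty;\omega,0)+KL_\infty(\xi)^*L_\infty(\xi)\ge c>0
\end{equation}
for three linearly independent unit vectors $\omega$. (Take them near $\xi_0/|\xi_0|$ if $L_\infty(\xi_0)$ has a kernel.) Let $\chi_1\in C_c^\infty$ be supported in this neighbourhood and put $w=\chi_1(p)\phi_R$. Choose a smooth $b_0$ with $0\le b_0\le1$, $b_0(t)=0$ for $|t|\le2$ and $b_0(t)=1$ for $|t|\ge3$. For one of the three vectors $\omega$ set
\[
b(x)=b_0(\omega\cdot x/R),\qquad a(x)=\int_0^{\omega\cdot x}b_0(t/R)^2dt.
\]
Then
\[
aMw=a[M,\chi_1(p)]\phi_R+[a,\chi_1(p)]M\phi_R+\chi_1(p)aM\phi.
\]
The last two terms are $o(m)$ by \eqref{comm}, \eqref{phiR} and \eqref{sol}. In the first term, $\phi_R$ and $p\phi_R$ are integrated against kernels bounded by
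\[
K|x||k(x)-k(y)||\check\chi_1(x-y)|,\qquad|y|\ge R.
\]
For $|x-y|\le|y|/2$ this is $o(1)|x-y||\check\chi_1(x-y)|$. Elsewhere $|x|\le3|x-y|$ and $|x-y|\ge R/2$. By Schur's test the first term is also $o(m)$.

Write $M=\sum M_jp_j+M_0$. Integration by parts gives
\[
2\Im\inp{w,aMw}=\sum_j\inp{w,\partial_j(aM_j)w}=\inp{bw,M(k_\infty;\omega,0)bw}+o(m^2).
\]
There is no contribution from infinity since $|a|\le|x|$ and $w\in L^2$. Now $bw=\chi_1(p)b\phi_R+o(m)$, and $\|L_\infty(p)\chi_1(p)b\phi_R\|=o(m)$ by \eqref{phiR}. So \eqref{pos} yields $\|bw\|=o(m)$. Using all three vectors $\omega$, we get $\|w\|_{\{|x|>\Lambda R\}}=o(m)$ for some $\Lambda\geq2$. A finite partition of unity in $\xi$ completes the proof.
\end{proof}

\begin{proposition}\label{prop:exp}
Suppose $Q(k_*;\cdot,1)$ has finitely many real singular zeros $\xi$, and that there is $\omega\in S^2$ such that $M(k_*;\omega,0)$ is definite on $\ker L(k_*;\xi,1)$ for each of them. Then there is $\sigma_0>0$ such that $\sigma_g\ge\sigma_0$ whenever $k_\infty$ lies in a certain neighbourhood of $k_*$.
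\end{proposition}

\begin{proof}
For small $\delta\in(0,1)$ let $\ell_\pm=\pm\omega\cdot x+\delta|x|$ and $\ell=\max(\ell_+,\ell_-)$. Choose $\chi_\pm$ equal to $1$ on $\{\pm\omega\cdot x\ge0\}$ and supported in $\{\ell_\pm>0\}$. We claim that $\psi_\pm=\log\ell_\pm$ is $0$-convex.

At a singular zero \eqref{c} fails if $\delta$ is small. At a nonsingular zero, \eqref{c} means $\nabla\ell_\pm\cdot\nabla Q=0$, by (iii). Since $x\cdot\nabla\ell_\pm=\ell_\pm>0$, the vector $\nabla Q$ is then not parallel to $x$, and
\[
\inp{\nabla Q,\psi_\pm''\nabla Q}=\frac{\delta\,|P_{x/|x|}\nabla Q|^2}{|x|\ell_\pm}>0.
\]
This proves the claim.

Increase $N$ so that $[0,1/N]\subset I$ for both signs. If $|k_\infty-k_*|<\delta_1/2$ and $s$ is large, Corollary \ref{cor} applies with $f=s\log\ell_\pm$ and $R=Ns$. Adding the two estimates gives
\[
s\|\ell^s\phi\|^2_{\{|x|>R\}}\le K\|\ell^s\phi\|^2_{\{|x|>R/2\}}.
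\]
Both sides are finite by Lemma \ref{lem:poly}. For $s\ge2K$ it follows that $\|\ell^s\phi\|_{\{|x|>R\}}\le(2R)^s\|\phi\|$. Hence $\|\phi\|_{\{|x|>4Ns/\delta\}}\le2^{-s}\|\phi\|$, and we can take $\sigma_0=\delta\log2/(4N)$.
\end{proof}

We call $\theta\in S^2$ an \emph{outer normal} at $\eta\in\partial\vE$ if $\theta\cdot(\eta'-\eta)\le0$ for all $\eta'\in\vE$. In that case $\theta\cdot\eta\ge\sigma_g$.

\begin{proposition}\label{prop:bd}
Suppose $\sigma_g>0$ and $\eta\in\partial\vE$. There exist $z\in\C^3$, $\beta\in\C$ and an outer normal $\theta$ at $\eta$ such that
\begin{equation}\label{bd}
\Im z=\eta,\qquad Q(z)=0,\qquad\nabla Q(z)=\beta\theta.
\end{equation}
\end{proposition}

\begin{proof}
Suppose not. By compactness there are $c\in(0,1)$ and a neighbourhood $U\subset S^2$ of the set of outer normals such that
\begin{equation}\label{trans}
|P_\theta\nabla Q(z)|^2>c|\nabla Q(z)|^2\quad\text{if }Q(z)=0,\ |\Im z-\eta|\le c,\ \theta\in U.
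\end{equation}
Choose $\chi$ supported in the cone over $U$ and equal to $1$ near the outer normals. For any other direction $\theta$ there is $\eta'\in\vE$ with $\theta\cdot\eta'>\theta\cdot\eta$. A finite covering therefore gives $c_1>0$ with
\begin{equation}\label{off}
(1-\chi)\e^{\eta\cdot x+c_1|x|}\phi\in L^2.
\end{equation}

For small $\delta>0$ let $t_0=1-2\delta/\sigma_g$, and consider the compact family
\[
\psi_{t,\nu}(x)=t\eta\cdot x+\delta|x|+\frac{c\delta}2\,\frac{|x|}{1+\nu|x|},\qquad t\in[t_0,1],\quad\nu\in[0,\infty].
\]
We have $\nabla\psi_{t,\nu}=\eta+O(\delta)$ and $|x|\psi_{t,\nu}''\ge\delta(P_{x/|x|}-c)$. Fix $\delta$ so small that all these functions are bounded above by $\eta\cdot x+c_1|x|$ and, by \eqref{trans}, are $1$-convex for $k_*=k_\infty$.

Let $J$ be the set of $t\in[t_0,1]$ with $\e^{t\eta\cdot x+\delta|x|}\phi\in L^2$. It contains $t_0$, since $\vE$ contains the open ball of radius $2\delta$ about $t_0\eta$. Let $t\in J$ and $f=\psi_{t,\nu}$ with $\nu>0$. Then $\e^f\phi\in L^2$ and $f(rx)=r\psi_{t,r\nu}(x)$. So \eqref{sum} holds with $s_0=R$ for large $R$. For a fixed large $R$, this and \eqref{off} bound $\|\e^f\phi\|$ independently of $\nu$. Letting $\nu\to0$ we find
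\[
\e^{t\eta\cdot x+(1+c/2)\delta|x|}\phi\in L^2.
\]
Thus $J$ contains all $t'\in[t_0,1]$ with $|t'-t||\eta|\le c\delta/2$. After finitely many steps $1\in J$. But then $\eta$ is an interior point of $\vE$.
\end{proof}

The convexity of $\vE$ gives a further restriction.

\begin{proposition}\label{prop:curv}
Suppose $\deg Q_0\geq2$ and $\nabla Q_0(z)\neq0$ for $z\in\C^3\setminus\{0\}$. Suppose also that $|\Im z|\le\sigma_1$ at all singular zeros of $Q$, where $0\le\sigma_1<\sigma_g$. Then for each $\eta\in\partial\vE$ there is a solution of \eqref{bd} with $\theta\cdot\eta\ge\sigma_g$, $\beta\neq0$ and
\begin{equation}\label{curv}
\Im\big(\beta^{-1}\zeta\cdot Q''(z)\zeta\big)\le0\quad\text{for all real }\zeta\perp\theta.
\end{equation}
\end{proposition}

\begin{proof}
Consider the semi-algebraic set
\[
\mathcal C=\{(z,\theta)\in\C^3\times S^2\,|\,Q(z)=0,\ \nabla Q(z)\in\C\theta,\ \theta\cdot\Im z>\sigma_1\}.
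\]
On $\mathcal C$ we have $\beta=\theta\cdot\nabla Q\neq0$. By Proposition \ref{prop:bd}, the image of $\mathcal C$ under $(z,\theta)\mapsto\Im z$ contains $\partial\vE$.

{\bf Step I} (Finiteness for fixed $\theta$.) Suppose infinitely many points of $\mathcal C$ have the same $\theta$. Then one of them lies on an irreducible complex algebraic curve along which $Q=0$ and $\nabla Q=\beta\theta$. On this curve $\beta\not\equiv0$ and $\beta\,\theta\cdot dz=dQ=0$, so $\theta\cdot z$ is constant. Hence the curve contains no singular zero, and $1/\beta$ is holomorphic on it. By the assumption on $Q_0$, $1/\beta$ tends to $0$ at infinity. This contradicts the maximum principle.

{\bf Step II} (Removal of degenerate points.) The Gauss map $z\mapsto[\nabla Q(z)]\in\C P^2$ is defined at the nonsingular zeros. At a point of $\mathcal C$ its differential is the complex symmetric operator $T=\beta^{-1}P_\theta Q''(z)P_\theta$ on the complexification of $\theta^\perp$. By the algebraic Sard theorem its critical values lie in a proper algebraic subset of $\C P^2$, whose real points form a set of dimension at most one. By Step I, the subset of $\mathcal C$ where $T$ is not invertible has dimension at most one.

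Near any other point $\mathcal C$ is a real-analytic graph $z=z(\theta)$ with $dz=T^{-1}d\theta$. Thus $\eta(\theta)=\Im z(\theta)$ has differential $\Im(T^{-1})$. The points where this is not invertible have an image of dimension at most one, by the semi-algebraic Sard theorem \cite[Chapter 9]{BCR}. So $\partial\vE$ is covered by a closed semi-algebraic set of dimension at most one and countably many compact discs, each embedded by a map $\theta\mapsto\eta(\theta)$.

{\bf Step III} (Convexity.) The set $\partial\vE$ is a topological surface. By Baire's theorem, each nonempty open subset of it has a nonempty open subset contained in one of the discs. By invariance of domain this subset is open in the disc. There $\partial\vE$ is a smooth surface with normal $\theta$, which is the outer normal since $\theta\cdot\eta>0$. Convexity gives $\Im(T^{-1})\ge0$, and therefore
\[
\Im T=-T^*\Im(T^{-1})T\le0.
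\]
This proves the assertion for a dense set of $\eta\in\partial\vE$. The general case follows by compactness, since a limit point $z$ has $|\Im z|\ge\sigma_g$ and so is nonsingular.
\end{proof}

\begin{proposition}\label{prop:van}
Suppose $\vE=\R^3$. Let $\omega\in\R^3$ and $\delta>0$, and suppose no $(z,\theta)\in\C^3\times S^2$ satisfies
\begin{equation}\label{static}
\Im z=\omega+\delta\theta,\qquad Q_0(z)=0,\qquad\nabla Q_0(z)\in\C\theta.
\end{equation}
Then $\phi=0$ on $\{\omega\cdot x+\delta|x|>K\}$ for some $K$.
\end{proposition}

\begin{proof}
The function $\psi=\omega\cdot x+\delta|x|$ is $\infty$-convex for $k_*=k_\infty$ and $\chi=1$. Fix a large $R$ and use \eqref{sum} with $f=t\psi$ and $s_0=tR$. For large $t$ we obtain $\|\e^{t\psi}\phi\|\le2\|\e^{t\psi}\phi\|_{\{|x|\le R\}}$. Now let $t\to\infty$.
\end{proof}

\section{Crystal optics, proof of Theorem \ref{thm:max}}\label{sec:max}

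A change of variables $x=Tx'$ preserves \eqref{max} if $E$ is replaced by $T^TE$ and $\epsilon$ by $(\det T)T^{-1}\epsilon T^{-T}$, and similarly for $H$ and $\mu$. We may thus assume $\lambda=1$, $\mu_\infty=I$ and $\epsilon_\infty=\operatorname{diag}(\epsilon_1,\epsilon_2,\epsilon_3)$, where $\epsilon_2$ lies between $\epsilon_1$ and $\epsilon_3$ and $\epsilon_2\neq\epsilon_3$. The crystal is uniaxial if $\epsilon_1=\epsilon_2$ and biaxial otherwise. In Steps I--III we write $\epsilon$ for $\epsilon_\infty$ and omit $k_\infty$. Then
\[
Q(z)=(z\cdot z)(z\cdot\epsilon z)-\sum_j\epsilon_j(\tr\epsilon-\epsilon_j)z_j^2+\epsilon_1\epsilon_2\epsilon_3.
\]

{\bf Step I} (Singular zeros.) We have $\partial_jQ=2z_jq(\epsilon_j)$, where
\[
q(t)=t^2+(z\cdot z-\tr\epsilon)t+z\cdot\epsilon z.
\]
Let $z$ be a singular zero, and let $i,j,l$ denote distinct indices. If $\epsilon z=\epsilon_lz$, then on the line $\C z$ the polynomial $Q$ equals $\epsilon_l(z\cdot z-\epsilon_i)(z\cdot z-\epsilon_j)$. So the crystal is uniaxial and $z=\pm\sqrt{\epsilon_1}\,e_3$. If $z$ is not an eigenvector, then $z_iz_j\neq0$ for some $\epsilon_i\neq\epsilon_j$. These two numbers are the roots of $q$, so
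\[
z\cdot z=\epsilon_l,\qquad z\cdot\epsilon z=\epsilon_i\epsilon_j.
\]
In the uniaxial case this gives $z_3^2=\epsilon_1$ and $z_1^2+z_2^2=0$, and $z$ is not real. In the biaxial case $z_l=0$, and $z$ is real only if $l=2$.

We conclude that for every singular zero, $\Im z$ lies in a coordinate plane. The real singular zeros are finite in number and satisfy
\begin{equation}\label{axes}
\xi_2=0,\qquad\xi_3\neq0,\qquad\xi\cdot\xi=\epsilon_2,\qquad\xi\cdot\epsilon\xi=\epsilon_1\epsilon_3.
\end{equation}

{\bf Step II} (Exponential decay.) At a point \eqref{axes} the kernel of $L$ consists of
\begin{equation}\label{ker}
E=(\xi_3H_2/\epsilon_1,\,E_2,\,-\xi_1H_2/\epsilon_3),\qquad H=(-\xi_3E_2,\,H_2,\,\xi_1E_2),
\end{equation}
with $E_2,H_2$ arbitrary. On it the form $M(e_3,0)$ equals $2\xi_3(|E_2|^2+|H_2|^2/\epsilon_1)$, which is definite. Proposition \ref{prop:exp} gives $\sigma_g>0$.

{\bf Step III} (Duality.) Let $\eta\in\partial\vE$ and take a solution of \eqref{bd} with $\theta$ an outer normal. Suppose $\beta\neq0$. Then $\ker M(z,1)$ is spanned by one vector $v=(E,H)$. Since $v\cdot M(\zeta,0)v=2\zeta\cdot(E\times H)$, the vector $S=E\times H$ is a nonzero multiple of $\nabla Q$, and hence of $\theta$. The equations $\epsilon E=-z\times H$ and $H=z\times E$ give
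\[
E\cdot\epsilon E=H\cdot H=z\cdot S,\qquad E\cdot H=H\cdot\epsilon E=0.
\]
It follows that $-S\times H=(z\cdot S)E$ and $S\times\epsilon E=(z\cdot S)H$. With $\tilde v=(\epsilon E,H)$ this reads
\[
M(\theta,0)\tilde v=(z\cdot\theta)v.
\]
The matrix $M(\theta,0)$ is real and symmetric, and $\inp{\tilde v,v}>0$. So $z\cdot\theta$ is real, contradicting $\theta\cdot\eta\ge\sigma_g$.

Thus $\beta=0$, and by Step I the set $\partial\vE$ lies in the coordinate planes. Each open octant meets $\vE$ and misses $\partial\vE$, so it is contained in $\vE$. By convexity $\vE=\R^3$.

{\bf Step IV} (Vanishing.) We have $Q_0=(z\cdot z)(z\cdot\epsilon_\infty z)$. Suppose just one factor vanishes and $\nabla Q_0\in\C\theta$. Then $z$ is a complex multiple of a real vector and a zero of a positive definite form. This forces $z=0$, where both factors vanish. Hence every solution of \eqref{static} is a common zero of the two forms.

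The forms define distinct nonsingular conics, so their common zeros make up at most four complex lines. The imaginary parts lie in four real planes. Choose $\omega$ outside these planes and $\delta$ small. By Proposition \ref{prop:van}, $(E,H)$ vanishes on a nonempty open set.

Finally we use the unique continuation theorem of Nguyen and Wang \cite{NW}, see also \cite{BCT}. It states that a solution of \eqref{max} with Lipschitz, real symmetric, uniformly positive definite $\epsilon$ and $\mu$ on a connected open set vanishes identically if it vanishes on a ball. Hence $E=H=0$. \qed

\section{Cubic crystals, proof of Theorem \ref{thm:ela}}\label{sec:ela}

We normalize so that $\lambda=\rho_\infty=c_{44}=1$, and put $k_*=(C_*,1)$ and
\[
a=c_{11},\qquad b=c_{12}+1,\qquad d=c_{11}-c_{12}-2.
\]
Then $a=1+b+d$, and \eqref{cubic} says that
\[
b>0,\qquad b+d>0,\qquad d>-3/2,\qquad d\neq0.
\]
In the next two lemmas $Q$ refers to $k_*$. We have $\Gamma(z)=(z\cdot z)I+d\operatorname{diag}(z_j^2)+bzz^T$. Let $S_1,S_2,S_3$ be the elementary symmetric functions of the $z_j^2$, and let $w=S_1-\lambda^2$. Then
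\begin{equation}\label{Q}
Q=w^3+(a-1)S_1w^2+\alpha S_2w+\gamma S_3,\qquad\alpha=d(d+2b),\quad\gamma=d^2(d+3b).
\end{equation}
Note that $\alpha d>0$ and $\gamma>0$.

On the mirror planes $z_2=0$ and $z_1=z_2$ we write $\Sigma=z_1^2+z_2^2$ and $Z=z_3^2$. There $Q=F_0F$, where
\[
F=A_1A_2-b^2\Sigma Z,\qquad A_1=a'\Sigma+Z-\lambda^2,\qquad A_2=\Sigma+aZ-\lambda^2.
\]
On the first plane $F_0=w$ and $a'=a$. On the second $F_0=w+d\Sigma/2$ and $a'=1+b+d/2$. In both cases $a'>1$, and
\begin{equation}\label{euler}
\Sigma F_\Sigma+ZF_Z-2F=\lambda^2(A_1+A_2).
\end{equation}

\begin{lemma}\label{lem:sing}
For $\lambda=0$ the only singular zero of $Q$ in $\C^3$ is $0$. For $\lambda=1$ every singular zero is one of the real points $\pm e_j$ and $(3+d)^{-1/2}(\pm1,\pm1,\pm1)$.
\end{lemma}

\begin{proof}
Where the $z_j^2$ are distinct and nonzero, $S_1,S_2,S_3$ are local coordinates and $\partial Q/\partial S_3=\gamma\neq0$. By symmetry it remains to find the singular zeros $z\ne0$ of $F_0F$ on the two mirror planes. The factor $F_0$ has none. Where $F_0=0$ we have $F=\alpha\Sigma Z$ on the first plane and $F=bd\Sigma(Z-\Sigma/2)$ on the second. So the common zeros of $F_0$ and $F$ are among the listed points.

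On the lines $\Sigma=0$ and $Z=0$ the nonzero roots of $F$ are simple, since $a,a'\ne1$. Any remaining singular zero thus has $\Sigma Z\neq0$ and $F=F_\Sigma=F_Z=0$.

For $\lambda=0$ this requires $(aa'+1-b^2)^2=4aa'$, that is $b=\sqrt{aa'}\pm1$. But $\sqrt{aa'}-1-b$ lies between $d/2$ and $d$, so it is neither $0$ nor $-2$.

For $\lambda=1$, \eqref{euler} gives $A_2=-A_1$. Then $b^2Z=-(a'-1)A_1$ and $b^2\Sigma=(a-1)A_1$, so $F=0$ gives $b^2=(a-1)(a'-1)$. This is impossible, since the positive numbers $a-1$ and $a'-1$ lie strictly on the same side of $b$.
\end{proof}

The next lemma shows that \eqref{curv} cannot hold on a coordinate axis.

\begin{lemma}\label{lem:min}
Let $\lambda=1$, and let $z_3=g(\xi_1,\xi_2)$ be a simple root of $Q(\xi_1,\xi_2,z_3)=0$ with $\Im g>0$, depending analytically on $\xi$ in an open subset of $\R^2$. Then $\Im g$ has no critical point with nonnegative Hessian.
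\end{lemma}

\begin{proof}
Suppose $\xi$ is such a point. The number $Z=g^2\notin[0,\infty)$ is a simple root of $Q$, viewed as a real cubic in $z_3^2$. Put
\[
\Phi=2(\Im g)^2=|Z|-\Re Z.
\]
Along every smooth curve through $\xi$ we have $\Phi'=0$ and $\Phi''\ge0$ at $\xi$. At the origin the roots of the cubic are $1$ and $1/a$, so $\xi\neq0$.

{\bf Case I} (Mirror planes.) Suppose $\xi_1\xi_2(\xi_1^2-\xi_2^2)=0$. By symmetry we may assume $\xi_2=0$ or $\xi_1=\xi_2$, and we use $\Sigma>0$ as the parameter on this line. If $F_0=0$, then $Z$ is a real nonconstant affine function and $\Phi'\neq0$. So $F=0$. If $Z$ is not real, then $\Re Z$ is affine in $\Sigma$, while
\[
|Z|=\big((a'\Sigma-1)(\Sigma-1)/a\big)^{1/2}.
\]
The square root of a quadratic with positive discriminant has a negative second derivative where it is positive. Hence $\Phi''<0$, a contradiction.

There remains $Z<0$. Then $\Phi=-2Z$, $F_\Sigma=0$ and $\Phi''=4a'/F_Z$, so $F_Z>0$. Put $P=1-Z$ and $\varrho=(1-aZ)/P\in(1,a)$. The equations $F=F_\Sigma=0$ give
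\[
a'\Sigma^2=\varrho P^2,\qquad b^2|Z|=P(\sqrt{a'\varrho}-1)^2.
\]
By \eqref{euler},
\[
0>ZF_Z=P\sqrt\varrho\,\Big(\sqrt{a'}+\frac1{\sqrt{a'}}-\sqrt\varrho-\frac1{\sqrt\varrho}\Big).
\]
Hence $a'<\varrho<a$. This places us on the second plane with $d>0$, so $a'-1>b$. But then $b^2|Z|>P(a'-1)^2>b^2|Z|$, a contradiction.

Off the mirror planes, $y=\xi_1^2+\xi_2^2-1$ and $\Pi=\xi_1^2\xi_2^2$ are local coordinates. Writing $\zeta$ for the variable $z_3^2$ and $w=y+\zeta$, we get from \eqref{Q}
\begin{gather*}
Q=q_3+q_2+\Pi q_1,\\
q_3=aw^3+\alpha y\zeta w,\qquad q_2=(a-1)w^2+\alpha\zeta w,\qquad q_1=\alpha w+\gamma\zeta.
\end{gather*}
Each $q_j$ is homogeneous of degree $j$ in $(y,\zeta)$.

{\bf Case II} (Off the mirror planes, $Z<0$.) At the critical point the Hessian of $Z$ in $(y,\Pi)$ is $-1/Q_\zeta$ times that of $Q$. Since $Q_{\Pi\Pi}=0$ and $Q_{y\Pi}=\alpha\neq0$, it is indefinite. So is the Hessian of $\Phi=-2Z$, a contradiction.

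{\bf Case III} (Off the mirror planes, $Z\notin\R$.) The roots of the cubic are $Z$, $\bar Z$ and a real number $\zeta_1$.

Suppose first that $q_1(y,\zeta_1)=0$. If $\alpha+\gamma=0$, then $y=0$ and $Q=\zeta^2(a\zeta+a-1+\alpha)$ has only real roots. So $\alpha+\gamma\neq0$. Changing $\Pi$ with $y$ fixed changes only the constant term of the quadratic $Q/(\zeta-\zeta_1)$, at the rate $\alpha+\gamma$. Then $\Re Z$ is constant and $\partial_\Pi|Z|\neq0$, contradicting $\Phi'=0$.

Thus $q_1(y,\zeta_1)\neq0$. This implies $y\neq0$, since for $y=0$ the real root is $0$. Keeping $y$ at its value at $\xi$, put $c_j=q_j(y,\zeta_1)/q_1(y,\zeta_1)$ and factor
\begin{equation}\label{fac}
\begin{split}
q_3-c_3q_1&=(\zeta-\zeta_1)(a\zeta^2+m_1\zeta+m_0),\\
q_2-c_2q_1&=(\zeta-\zeta_1)(l_1\zeta+l_0),\qquad l_1=a-1+\alpha.
\end{split}
\end{equation}
In our coordinates the curve $t\mapsto(ty,-c_3t^2-c_2t)$ passes through $\xi$ at $t=1$. By homogeneity, the real root along it is $t\zeta_1$ and the other two solve
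\[
aZ^2+(m_1t+l_1)Z+m_0t^2+l_0t=0.
\]
Therefore
\[
\Phi=\big((m_0t^2+l_0t)/a\big)^{1/2}+(m_1t+l_1)/(2a).
\]
The condition $\Phi''\ge0$ forces $l_0=0$. Then $\Phi'=0$ gives $m_1^2=4am_0$, and $\Phi>0$ gives $l_1>0$. So for some real $\zeta_0$, \eqref{fac} becomes
\begin{equation}\label{fac2}
q_3-c_3q_1=a(\zeta-\zeta_1)(\zeta-\zeta_0)^2,\qquad q_2-c_2q_1=l_1\zeta(\zeta-\zeta_1).
\end{equation}

If $\alpha+\gamma=0$, then $q_1$ does not depend on $\zeta$, so $\partial_\zeta q_3=3aw^2+2\alpha yw-\alpha y^2$ vanishes at $\zeta_0$. But its discriminant $4y^2\alpha(\alpha+3a)$ is negative, because $\alpha=-\gamma<0$ and $\alpha+3a>l_1>0$.

If $\alpha+\gamma\neq0$, write $y=\nu(\alpha+\gamma)$ and evaluate at the zero $\zeta=-\nu\alpha$ of $q_1$. By \eqref{fac2} we have $\zeta q_2q_3\ge0$ there. On the other hand $w=\nu\gamma$, so
\begin{align*}
q_2&=\nu^2\gamma\big((a-1)\gamma-\alpha^2\big)=-\nu^2\gamma b^2d^2,\\
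q_3&=\nu^3\gamma\big(a\gamma^2-\alpha^2(\alpha+\gamma)\big)=-\nu^3\gamma b^2d^3W,
\end{align*}
where $W=(3+d)(b+d)+(5+2d)b>0$. Hence $\zeta q_2q_3=-\nu^6\gamma^2b^4d^4(\alpha d)W<0$. This last contradiction proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ela}]
{\bf Step I} (Exponential decay.) At the real points $\xi$ listed in Lemma \ref{lem:sing}, the kernel of $\Gamma(\xi)-1$ is $\{u\,|\,\xi\cdot u=0\}$. On it the form \eqref{flux} equals
\[
2\sum_j\zeta_j\xi_j(|u|^2+d|u_j|^2).
\]
At $\pm e_j$ this is $\pm2\zeta_j|u|^2$. At the other eight points $|u_3|^2\le\frac23|u|^2$, so the form is definite for $\zeta=e_3$, as $d>-3/2$. Proposition \ref{prop:exp} thus applies with any $\omega$ near $e_3$ whose components are all nonzero. We obtain $\sigma_g\ge\sigma_0>0$ for all $C_\infty$ near $C_*$.

{\bf Step II} ($\vE=\R^3$.) From now on $Q$ and $Q_0$ refer to $k_\infty$. By Lemma \ref{lem:sing} and Euler's identity, $|\nabla Q_0(z)|\ge c|z|^5$ uniformly for $C_\infty$ near $C_*$. The singular zeros of $Q$ are therefore bounded, and they approach $\R^3$ as $C_\infty\to C_*$. So Proposition \ref{prop:curv} applies with $\sigma_1=\sigma_0/2$ if $C_\infty$ is close enough to $C_*$.

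Suppose $\vE\neq\R^3$, and apply Proposition \ref{prop:bd} at a boundary point with $|\eta|=\sigma_g$. There $\theta=\eta/|\eta|$. Euler's identity gives $|\beta\,\theta\cdot z|=|z\cdot\nabla Q|\le K(1+|z|)^4$, whereas $|\beta|\ge c|z|^5/2$ for large $z$. Hence $\sigma_g\le|\theta\cdot z|\le K_1$ with a uniform constant $K_1$. By convexity, one of the six coordinate half-axes meets $\partial\vE$ at a distance between $\sigma_0$ and $2K_1$ from the origin. At this point we have a solution of \eqref{bd} and \eqref{curv} with $\theta\cdot\eta\geq\sigma_0$.

If this happened for $C_\infty$ arbitrarily close to $C_*$, compactness would give such a solution for $C_*$ itself. In the limit $\beta\neq0$ by Lemma \ref{lem:sing}. By cubic symmetry we may assume $\Im z=te_3$ with $t>0$, and then $\theta_3>0$. Near $z$ the zero set of $Q$ is a graph $z_3=g(z_1,z_2)$. At the real point $(z_1,z_2)$ the gradient $\nabla g=-(\theta_1,\theta_2)/\theta_3$ is real. For $\zeta'\in\R^2$ the vector $\zeta=(\zeta',\nabla g\cdot\zeta')$ is real and orthogonal to $\theta$, and
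\[
\Im(\zeta'\cdot g''\zeta')=-\theta_3^{-1}\Im(\beta^{-1}\zeta\cdot Q''\zeta)\ge0.
\]
This contradicts Lemma \ref{lem:min}. Hence $\vE=\R^3$ if $\delta_0$ is small.

{\bf Step III} (Compact support.) Take $\omega=0$ and $\delta=1$ in \eqref{static}. A solution would have $\nabla Q_0=\beta\theta\neq0$ and $z\cdot\nabla Q_0=6Q_0=0$, so $\theta\cdot z=0$. But $\Im(\theta\cdot z)=1$. Proposition \ref{prop:van} now gives 1).

{\bf Step IV} (Vanishing.) Suppose $\phi\neq0$ in the situation of 2), and let $r=\max\{|x|\,|\,x\in\supp\phi\}$. By Step III the function $\psi=|x|$ is $\infty$-convex for $k_*$. For small $\delta_0$, \eqref{carl} holds with the coefficients $\tilde k(x)=(C(x),1)$ and all large $s$. Take $v=\vartheta(x/r)\phi$ with $\vartheta$ as in the proof of Corollary \ref{cor}. Since $\rho$ enters only the zeroth order part of $L$,
\[
|L(\tilde k(x);p,1)v|\le K|v|+K|\phi|\,1_{\{|x|\le2r/3\}}.
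\]
Hence $\|\e^{s|x|/r}v\|\le K\e^{2s/3}$ for large $s$. It follows that $\phi=0$ for $|x|>2r/3$, contradicting the choice of $r$.
\end{proof}

\section{An example, perturbations of order $|x|^{-1}$}\label{sec:ex}

We use the device of von Neumann and Wigner \cite{NeW}, choosing the solution first and the coefficients afterwards.

\begin{proposition}
Let $k_\infty$ be a pair $(\epsilon_\infty,\mu_\infty)$ as in Theorem \ref{thm:max}, or $(C_*,1)$ with $C_*$ as in \eqref{cubic}. For all large $R$ there are smooth coefficients with
\[
|k(x)-k_\infty|+|\nabla k(x)|\le K/(R+|x|)
\]
for which \eqref{max}, respectively \eqref{ela}, has an $H^1$-solution whose support is not compact.
\end{proposition}

\begin{proof}
We keep the normalizations of Sections \ref{sec:max} and \ref{sec:ela}. Let $g=(R^2+|x|^2)^{-1}\in L^2$. All its derivatives of positive order are $O(g/(R+|x|))$. For $v\ne0$ and $F$ in a real inner product space, the symmetric operator
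\[
\mathcal S(v,F)=\frac{Fv^T+vF^T}{|v|^2}-\frac{(F\cdot v)\,vv^T}{|v|^4}
\]
maps $v$ to $F$.

With $\tilde H=\i H$, \eqref{max} is the real system $\curl E=\mu\tilde H$, $\curl\tilde H=\epsilon E$. Multiply the vector \eqref{ker} with $E_2=1$, $H_2=\i$ by $\e^{\i\xi\cdot x}$, and let $E_0,\tilde H_0$ be the real parts of the resulting fields $E,\tilde H$. They solve the unperturbed system, and their lengths are bounded away from zero. Then $(gE_0,g\tilde H_0)$ solves the system with
\[
\epsilon=\epsilon_\infty+\mathcal S(E_0,\nabla\log g\times\tilde H_0),\qquad\mu=\mu_\infty+\mathcal S(\tilde H_0,\nabla\log g\times E_0).
\]

For elasticity let $\nabla^s$ denote the symmetrized gradient, and put $u_0=(\cos x_3,\sin x_3,0)$ and $T_0=C_*\nabla^su_0$. Then $-\operatorname{div}T_0=u_0$, and $|\nabla^su_0|$ is a positive constant. Let $u=-\operatorname{div}(gT_0)$ and $v=g^{-1}\nabla^su$. The difference $v-\nabla^su_0$ and its gradient are $O(1/(R+|x|))$. With $C=C_*+\mathcal S(v,T_0-C_*v)$ we have $C\nabla u=gT_0$, so $u$ solves \eqref{ela} with $\rho=1$.

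In both cases the coefficients satisfy the stated bound, and they are positive definite for large $R$.
\end{proof}

\end{document}
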